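\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Riemann-Roch Formula\\ for Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Theorem of Meinrenken expresses the multiplicities in the quantization of a
compact Hamiltonian $G$-space as Riemann-Roch numbers of the reduced orbifolds.
We give a short proof, valid for every compact connected group, for every
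positive power of the line bundle, and without a K\"ahler hypothesis. We use
the deformed Dirac operator of Tian and Zhang, but compare it with Witten's
deformation of the de Rham operator. An identity based on Cartan's formula then
replaces the study of the critical points of the norm square of the moment map,
and a separation of variables near the zero level replaces the localization
theory of Bismut and Lebeau.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold, and $L\to M$ a Hermitian
line bundle with a Hermitian connection $\nabla$ of curvature $-2\pi i\omega$.
Suppose that a compact connected Lie group $G$ acts on these data, with
equivariant moment map $J:M\to\G^*$. If $\xi_M$ denotes the vector field with
flow $\exp(-t\xi)$, our conventions are
\begin{equation}\label{kostant}
\iota(\xi_M)\omega=-d\la J,\xi\ra,\qquad
\xi.s=\nabla_{\xi_M}s+2\pi i\la J,\xi\ra s,
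\end{equation}
for $\xi\in\G$ and $s$ a section of $L$. An invariant compatible almost complex
structure defines the Dolbeault-Dirac operator
\[
D=\sqrt2\,(\db+\db^*)
\]
on $\Omega^{0,*}(M,L)$. Its index, taken from even to odd forms, is a virtual
representation of $G$. In the K\"ahler case it equals
$\sum(-1)^iH^i(M,\mathcal O(L))$, by Hodge theory. For a dominant weight $\mu$,
let $N(\mu)$ be the multiplicity in this index of the irreducible
representation $V_\mu$, and let $N^{(m)}(\mu)$ be the corresponding number for
$L^m$.

Guillemin and Sternberg \cite{GS82} conjectured that $N(\mu)$ is the
Riemann-Roch number of the reduced space $M_\mu=J^{-1}(\mu)/G_\mu$. If $\mu$ is
a regular value of $J$, this space is an orbifold. For that case, Meinrenken
\cite{M96} proved the resulting formula for $N^{(m)}(m\mu)$ when $m$ is large,
and for $m=1$ when $J(M)$ consists of regular elements of $\G^*$. His argument
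combines the Berline-Vergne index formula, a stationary phase form of the
Jeffrey-Kirwan formula, and Ehrhart's Theorem on lattice points. The abelian
case was obtained independently by Vergne \cite{V96a}, and \cite{DGMW95} has a
short proof for circle actions.

The restriction on $m$ was removed in \cite{M98}, by symplectic cutting. Other
proofs are due to Tian and Zhang \cite{TZ98}, by analytic localization, to
Paradan \cite{P01} and Paradan-Vergne \cite{PV19}, by the K-theory of
transversally elliptic symbols, and to Teleman \cite{T00} for projective
varieties. The combinatorial method of Szenes and Vergne \cite{SV17}, completed
by Loizides \cite{L19}, returns to the strategy of \cite{M96}. Thus the result
of this paper is known, and our aim is to simplify its proof.

The closest earlier work is \cite{TZ98}. From there we take the deformation
$D_t$ of $D$ by the function $f=\frac12|J|^2$, and the plan of counting its
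small eigenvalues on invariant forms. That plan has two difficult steps. First,
the eigenforms have to be kept away from the nonzero critical levels of $f$,
although the critical set may be singular. Tian and Zhang analyze the Hessian
at each critical point, prove a local estimate there, and patch these
estimates. Second, $D_t$ has to be related to the Dirac operator of $M_0$, for
which they appeal to the asymptotic analysis of Bismut and Lebeau \cite{BL91}.

We will need neither of these arguments. A form of type $(0,*)$ is in particular
a differential form, so one can also apply to it Witten's deformation $W_t$ of
$d+d^*$ \cite{W82}. In the difference $\|D_ts\|^2-\|W_ts\|^2$ the Hessian of
$f$ drops out. What remains, up to harmless terms, is a Lie derivative, which
is computed on invariant forms by (\ref{kostant}). This gives at once the
global inequality
\[
\|D_ts\|^2\ \ge\ 4\pi t\,\big\||J|s\big\|^2-C\sqrt t\,\|s\|^2 .
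\]
The calculation does not require the fundamental form of the metric to be
closed. We can therefore choose the metric so that, near $J^{-1}(0)$, $D_t$ is
the sum of the Dirac operator of $M_0$, a square root of the harmonic
oscillator, and a term of order zero which does not depend on $t$ and may be
discarded.

For a circle action on a K\"ahler manifold, with $J$ itself in place of $f$, the
relation between the two deformed Laplacians was found by Witten \cite{W84};
see Mathai and Wu \cite[Section 2]{MW97}. Product models near the zero level
occur in the index computations of \cite{P01,PV19,FFY14}. What appears to be
new is the use of the de Rham comparison for $|J|^2$ and a nonabelian group,
together with a metric for which both steps become elementary.

Apart from basic elliptic theory and the spectrum of the harmonic oscillator,
we quote two results. The Borel-Weil-Bott Theorem is used to shift $\mu$ to
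$0$, and Kawasaki's Theorem is used to write the index on the reduced orbifold
as an integral.

\section{Statement of the result}

We first recall the characteristic classes that enter the formula, using the
notation of \cite{M96}. Suppose that $0$ is a regular value of $J$. Then $G$
acts locally freely on $P=J^{-1}(0)$, and $M_0=P/G$ is a compact symplectic
orbifold, with an induced almost complex structure and an orbifold line bundle
$L_0=(L|P)/G$. Put
\[
\Sigma=\{(x,g)\in P\times G\,|\ g.x=x\}/G,
\]
where $G$ acts by conjugation on the second factor. Let $d_\Sigma$ be the
locally constant function giving the order of the generic stabilizer for this
action. The natural map $\Sigma\to M_0$ is an immersion. Let $N_\Sigma$ be its
normal bundle, with curvature $F(N_\Sigma)$, and let $L_\Sigma$ and
$\omega_\Sigma$ be the pullbacks of $L_0$ and of the reduced symplectic form.
At the point $(x,g)$, the element $g$ acts on $L_\Sigma$ by a scalar $c_\Sigma$
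and on $N_\Sigma$ by an automorphism $g^\sharp$. Set
\[
\Ch^\Sigma(L^m_\Sigma)=c_\Sigma^m\,e^{m\omega_\Sigma},\qquad
\mathcal D^\Sigma(N_\Sigma)=
\det\big(1-(g^\sharp)^{-1}e^{-\frac{i}{2\pi}F(N_\Sigma)}\big).
\]

Now let $\mu$ be any dominant weight which is a regular value of $J$. Let $O^-$
be the coadjoint orbit through $\mu$ with the opposite K\"ahler structure, and
$\Xi$ the Borel-Weil line bundle of the orbit. Then $M\times O^-$ is quantized
by $L\boxtimes\Xi^*$, and $0$ is a regular value of its moment map
$(x,\nu)\mapsto J(x)-\nu$. The reduced space is $M_\mu$, and we define
$\Sigma_\mu$, $L_{\Sigma_\mu}$ and so on by applying the above to
$M\times O^-$.

\begin{theo}[Multiplicity Formula \cite{M96,M98}]\label{main}
Let $\mu$ be a dominant weight and a regular value of $J$. Then for every
$m\ge1$,
\begin{equation}\label{formula}
N^{(m)}(m\mu)=\int_{\Sigma_\mu}\frac1{d_{\Sigma_\mu}}\,
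\frac{\Td(\Sigma_\mu)\,\Ch^{\Sigma_\mu}(L^m_{\Sigma_\mu})}
{\mathcal D^{\Sigma_\mu}(N_{\Sigma_\mu})}.
\end{equation}
\end{theo}

This contains both parts of the main theorem of \cite{M96}. The right hand side
is an index on the reduced space, by the following case of the index theorem
for orbifolds.

\begin{theo}[Kawasaki \cite{K79,K81}]\label{kawasaki}
Let $D_0$ be an odd, self-adjoint, first order differential operator on
$\Omega^{0,*}(M_0,L_0)$, with the symbol of the Dolbeault-Dirac operator. Then
\[
\ind D_0=\int_\Sigma\frac1{d_\Sigma}\,
\frac{\Td(\Sigma)\,\Ch^\Sigma(L_\Sigma)}{\mathcal D^\Sigma(N_\Sigma)} .
\]
\end{theo}

The local groups of $M_0$ need not act effectively here. For a treatment of
arbitrary quotients by locally free actions, see Vergne \cite{V96b}. Sections
\ref{geometry}--\ref{counting} are devoted to the proof of

\begin{theo}\label{zero}
If $0$ is a regular value of $J$, then $N(0)=\ind D_0$.
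\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
By the Borel-Weil-Bott Theorem, the index of $(\Xi^*)^m\to O^-$ is
$V_{m\mu}^*$. Since the index is multiplicative, $N^{(m)}(m\mu)$ is the
multiplicity of the trivial representation in the index of
$(L\boxtimes\Xi^*)^m$ on $M\times O^-$. Passing to the $m$th power multiplies
the symplectic form and the moment map by $m$, and changes neither the zero
level nor the almost complex structure. Now apply Theorems \ref{zero} and
\ref{kawasaki} to this bundle.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The level set may be empty. The proof below includes this case, and shows
that the multiplicity is then zero.
\item The reduced bundle need not be an ordinary line bundle, even over the
smooth part of $M_0$. We always work with invariant sections over $P$, so this
requires no separate discussion.
\end{enumerate}

\noindent{\bf Example.} Let $G=SU(2)$ act diagonally on $(\C P^1)^3$, and let
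$L=\mathcal O(a,b,c)$, where $a,b,c$ satisfy the strict triangle inequalities.
Then $P$ is the space of triangles with these side lengths, a single orbit with
stabilizer $\{\pm1\}$. Hence $\Sigma$ consists of two points with $d_\Sigma=2$,
and (\ref{formula}) is the Clebsch-Gordan rule
$N(0)=\frac12\big(1+(-1)^{a+b+c}\big)$.

\section{Some Hermitian geometry}\label{geometry}

From now on, $0$ is a regular value of $J$. Identify $\G^*$ with $\G$ by an
invariant inner product, and choose an orthonormal basis $\xi_1,\dots,\xi_n$.
Write
\[
J_a=\la J,\xi_a\ra,\qquad V_a=(\xi_a)_M,\qquad
f=\tfrac12|J|^2,\qquad v=\sum_aJ_aV_a,
\]
so that $\iota(v)\omega=-df$. The letter $C$ stands for positive constants that
depend only on the geometric data.

By an almost Hermitian structure we mean a nondegenerate 2-form $\omega'$, not
necessarily closed, together with an almost complex structure $I$ such that
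$\omega'(\cdot,I\cdot)$ is a Riemannian metric. For a function $h$ and a vector
field $X$, one has
\begin{equation}\label{hamilton}
\iota(X)\omega'=-dh\quad\Longleftrightarrow\quad X=I\grad h .
\end{equation}

We begin with a model structure near $P$. Let $I_0$ be the given
$\omega$-compatible almost complex structure. Along $P$, the $V_a$ are
independent and span an isotropic subbundle of $TP$, and the $I_0V_a$ span the
normal bundle of $P$, which is also isotropic. The orthogonal complement $H$ of
the $V_a$ in $TP$ is a complex subbundle, $\omega$-orthogonal to both, and
$TM_0=H/G$.

Let $p$ be the nearest point projection onto $P$. Since $0$ is a regular value
and $M$ is compact, for small $\delta>0$ the map $(p,J)$ is an equivariant
diffeomorphism
\[
U_\delta:=\{|J|<\delta\}\ \cong\ P\times\{x\in\G\,|\ |x|<\delta\}.
\]
In these coordinates $J_a=x_a$. With $\partial_a=\partial/\partial x_a$, we have
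\begin{equation}\label{split}
TU_\delta=H\oplus\operatorname{span}(V_a)\oplus\operatorname{span}(\partial_a).
\end{equation}
Note that $V_a$ generates the \emph{diagonal} action on $P\times\G$. Define an
invariant almost Hermitian structure $(\omega_1,I_1)$ on $U_\delta$ as follows:
the three summands are orthogonal, $H$ carries the Hermitian structure pulled
back from $P$, the vectors $V_a,\partial_a$ are orthonormal, and
$I_1\partial_a=V_a$. This structure has two properties.

First, $\omega_1=\omega$ at the points of $P$. Indeed, there the $\partial_a$
span the normal bundle, and $\omega(\partial_a,V_b)=dJ_b(\partial_a)=
\delta_{ab}$; the other pairings were described above. Second, $df$ vanishes on
the first two summands of (\ref{split}), so the gradient of $f$ is
$\sum x_a\partial_a$. Hence $|df|=|J|$ in this metric, and
$\iota(v)\omega_1=-df$ by (\ref{hamilton}).

\begin{lemma}\label{adapted}
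There is an invariant almost Hermitian structure $(\omega',I)$ on $M$,
homotopic to $(\omega,I_0)$ through such structures, which equals
$(\omega_1,I_1)$ near $P$ and satisfies
\begin{equation}\label{ad}
I\grad f=v,\qquad |V_a-I\grad J_a|\le C\,|df| .
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta$ so small that all convex combinations of $\omega$ and $\omega_1$
are nondegenerate on $U_\delta$. Put $\omega'=\omega+\rho(\omega_1-\omega)$,
where $\rho:M\to[0,1]$ is invariant, supported in $U_\delta$, and equal to $1$
near $P$. Choose an invariant metric that agrees with the model metric near
$P$. Polar decomposition of $\omega'$ with respect to this metric gives an
invariant compatible $I$, equal to $I_1$ near $P$. Applying the same
construction along the linear paths of 2-forms and of metrics gives the
homotopy.

Since $\iota(v)\omega=\iota(v)\omega_1=-df$, we have $\iota(v)\omega'=-df$,
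which is the first assertion in (\ref{ad}). The 1-form
$\iota(V_a)\omega'+dJ_a=\rho\,\iota(V_a)(\omega_1-\omega)$ has the same norm as
$V_a-I\grad J_a$. It vanishes along $P$ and has compact support in $U_\delta$.
On this support it is therefore bounded by $C|J|$, hence by $C|df|$.
\end{proof}

For the rest of the paper, all types, norms and adjoints refer to
$(\omega',I)$, and so does the operator $D$. By homotopy invariance of the
index, $N(0)$ is unchanged. The almost complex structure of $M_0$ is also
unchanged, and we keep the original $\nabla$ and $J$.

\section{The comparison with the de Rham operator}\label{comparison}

Let $d$ be the covariant exterior derivative on all $L$-valued forms, and put
$\Lie_X=d\iota_X+\iota_Xd$ for a real or complex vector field $X$. By
(\ref{kostant}),
\begin{equation}\label{invariant}
\Lie_{V_a}s=-2\pi iJ_a\,s\qquad\text{for every invariant form }s.
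\end{equation}
Witten's operator is
\[
W_t=W+tS,\qquad W=d+d^*,\qquad S=df\wedge{}+\iota_{\grad f}.
\]
Let $\Pi$ be the orthogonal projection onto forms of type $(0,*)$. On such
forms $\db=\Pi d$, and hence $D=\sqrt2\,\Pi W$. The operator of Tian and Zhang
is
\[
D_t=\sqrt2\,\Pi W_t=D+\sqrt2\,t\,\big(\db f\wedge{}+\iota_u\big),
\]
where $\iota_u$ is the adjoint of $\db f\wedge$. By (\ref{ad}),
$u=\frac12(\grad f+iv)$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the
$L^2$ product and norm, and $\|\cdot\|_1$ for a first Sobolev norm.

\begin{lemma}\label{identity}
Let $\beta=2\db f-df$. For all $s\in\Omega^{0,*}(M,L)$,
\begin{equation}\label{id}
\|D_ts\|^2-\|W_ts\|^2=\|Ds\|^2-\|Ws\|^2
+2t\re\la\, i\Lie_vs+d\beta\wedge s,\,s\ra .
\end{equation}
\end{lemma}

\begin{proof}
Expand $2\|\Pi W_ts\|^2-\|W_ts\|^2$ in powers of $t$. The quadratic terms
cancel, since pointwise
\[
2|\Pi Ss|^2=2|\db f|^2|s|^2=|df|^2|s|^2=|Ss|^2 .
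\]
The linear term is $2t\re\la Ws,\,2\Pi Ss-Ss\ra$, and
\[
2\Pi Ss-Ss=\beta\wedge s+\iota_Xs,\qquad X=2u-\grad f=iv .
\]
Here $\iota_X$ is the adjoint of $\beta\wedge$. Therefore
\begin{align*}
\re\big(\la ds,\beta\wedge s\ra+\la d^*s,\iota_Xs\ra\big)
&=\re\la\iota_Xds+d\iota_Xs,\,s\ra=\re\la i\Lie_vs,s\ra,\\
\re\big(\la ds,\iota_Xs\ra+\la d^*s,\beta\wedge s\ra\big)
&=\re\la\beta\wedge ds+d(\beta\wedge s),\,s\ra=\re\la d\beta\wedge s,s\ra .
\end{align*}
Adding these two equations gives (\ref{id}).
\end{proof}

\begin{prop}\label{estimate}
For all $t\ge1$ and all invariant $s\in\Omega^{0,*}(M,L)$,
\[
\|D_ts\|^2\ \ge\ 4\pi t\,\big\||J|s\big\|^2-C\sqrt t\,\|s\|^2 .
\]
\end{prop}

\begin{proof}
We estimate the terms on the right hand side of (\ref{id}). By
(\ref{invariant}),
\[
i\Lie_vs=i\sum_a\big(J_a\Lie_{V_a}s+dJ_a\wedge\iota_{V_a}s\big)
=2\pi|J|^2s+\sum_a dJ_a\wedge i\,\iota_{V_a}s .
\]
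As $s$ has type $(0,*)$, we have $i\,\iota_{IY}s=\iota_Ys$ for every vector
$Y$. So by (\ref{ad}), $i\,\iota_{V_a}s$ differs from $\iota_{\grad J_a}s$ by
at most $C|df||s|$. Since $\iota_{\grad J_a}$ is the adjoint of $dJ_a\wedge$,
\begin{equation}\label{e1}
\re\la i\Lie_vs,s\ra\ \ge\ 2\pi\big\||J|s\big\|^2
+\sum_a\|\iota_{\grad J_a}s\|^2-C\|s\|\,\big\||df|s\big\| .
\end{equation}
Only the $(0,2)$-part of $d\beta$ contributes to $\la d\beta\wedge s,s\ra$. For
vector fields $Y,Z$ of type $(0,1)$,
\[
d\beta(Y,Z)=[Y,Z]f-\beta([Y,Z])=2\,df\big([Y,Z]^{1,0}\big),
\]
and $[Y,Z]^{1,0}$ is tensorial in $Y$ and $Z$. Thus
\begin{equation}\label{e2}
|\la d\beta\wedge s,s\ra|\le C\|s\|\,\big\||df|s\big\| .
\end{equation}
Finally, $D^2$ and $W^2$ have the same scalar principal symbol. Hence
$D^2-\Pi W^2$ has order at most one on forms of type $(0,*)$, and
\begin{equation}\label{e3}
\big|\,\|Ds\|^2-\|Ws\|^2\big|\le C\|s\|\,\|s\|_1 .
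\end{equation}
Substituting (\ref{e1})--(\ref{e3}) in (\ref{id}), we obtain
\begin{equation}\label{e4}
\|D_ts\|^2\ \ge\ 4\pi t\big\||J|s\big\|^2+\|W_ts\|^2
-C\|s\|\Big(\|s\|_1+t\big\||df|s\big\|\Big).
\end{equation}

The last term is absorbed by $\|W_ts\|^2$. The symbol of $W$ anticommutes with
$S$, so $WS+SW$ has order zero, and
\[
\|Ws\|^2+t^2\big\||df|s\big\|^2\le\|W_ts\|^2+Ct\|s\|^2 .
\]
Together with the elliptic estimate $\|s\|_1\le C(\|Ws\|+\|s\|)$, this gives
\[
\|s\|_1+t\big\||df|s\big\|\le C\big(\|W_ts\|+\sqrt t\,\|s\|\big).
\]
Insert this in (\ref{e4}), and use
$\|W_ts\|^2-C\|s\|\,\|W_ts\|\ge-\frac14C^2\|s\|^2$.
\end{proof}

\section{Counting small eigenvalues}\label{counting}

Decrease $\delta$ so that $(\omega',I)=(\omega_1,I_1)$ on $U_\delta$. Let
$\theta_a,\eta_a$ be the 1-forms dual to $V_a,\partial_a$ and vanishing on $H$.
The $(0,1)$-forms $\zeta_a=(\eta_a-i\theta_a)/\sqrt2$ are orthonormal, and they
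transform under $G$ like the basis $\xi_a$. Identifying $L$ with $p^*(L|P)$ by
radial parallel transport, we get an equivariant unitary isomorphism
\[
\Lambda^{0,*}T^*U_\delta\otimes L\ \cong\ p^*E\otimes\Lambda\G_\C,
\qquad E=\Lambda^{0,*}H^*\otimes L|P .
\]
Give $P$ the metric for which the $V_a$ are orthonormal and orthogonal to $H$.
The Riemannian measure of $U_\delta$ is then the product of the measure on $P$
with Lebesgue measure, because $V_a$ differs from its $P$-component only by a
combination of the $\partial_b$.

Let $c$ denote Clifford multiplication, so that $[D,h]=c(dh)$ for functions
$h$. Let $\epsilon_a$ be exterior multiplication by $\zeta_a$. Since
$df=\sum x_a\eta_a$, we have on $U_\delta$
\begin{equation}\label{clifford}
c(\eta_a)=\epsilon_a-\epsilon_a^*,\qquad
D_t-D=t\sum_ax_a(\epsilon_a+\epsilon_a^*).
\end{equation}

Choose an invariant connection on $E$ preserving the degree, and let $D_P$ be
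the symmetric part of $\sum_jc(h_j^*)\nabla_{h_j}$, where $h_j$ is a local
orthonormal frame of $H$. The invariant sections of $E$ are the elements of
$\Omega^{0,*}(M_0,L_0)$, and $D_P$ restricts on them to an operator $D_0$ as in
Theorem \ref{kawasaki}. Since $D_0$ is elliptic on a compact orbifold, its
kernel $K=K^+\oplus K^-$ is finite dimensional, and there is $\lambda>0$ such
that $\|D_0\sigma\|\ge\lambda\|\sigma\|$ for $\sigma\perp K$. Here and below,
$\pm$ refers to even and odd degree.

On the whole of $P\times\G$, consider the operator
\[
B_t=D_P+Q_t,\qquad
Q_t=\sum_a\big((\epsilon_a-\epsilon_a^*)\partial_a
+t\,x_a(\epsilon_a+\epsilon_a^*)\big),
\]
acting on sections of $p^*E\otimes\Lambda\G_\C$. The tensor product is graded,
so $D_P$ and $Q_t$ anticommute. The square
\[
Q_t^2=\sum_a\big(-\partial_a^2+t^2x_a^2-t+2t\,\epsilon_a\epsilon_a^*\big)
\]
is a harmonic oscillator on $\G$. Its kernel is spanned by the invariant unit
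vector $\phi_t=(t/\pi)^{n/4}e^{-t|x|^2/2}$, of degree zero, and its other
eigenvalues are at least $2t$. In particular, $B_t$ annihilates
$K\otimes\phi_t$.

\begin{lemma}\label{gap}
Let $2t\ge\lambda^2$. If $s$ is a smooth, compactly supported, invariant section
over $P\times\G$, orthogonal to $K\otimes\phi_t$, then
$\|B_ts\|\ge\lambda\|s\|$.
\end{lemma}

\begin{proof}
Write $s=\sigma\otimes\phi_t+s'$, with $s'$ orthogonal to $\phi_t$ on each fiber
of $p$. Then $\sigma$ is invariant and orthogonal to $K$. Both $D_P$ and $Q_t$
preserve this orthogonal decomposition, so
\[
\|B_ts\|^2=\|D_Ps\|^2+\|Q_ts\|^2\ge\|D_0\sigma\|^2+2t\|s'\|^2
\ge\lambda^2\|s\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{model}
After decreasing $\delta$, there is an odd, invariant, self-adjoint endomorphism
$R$ of the bundle $\Lambda^{0,*}T^*M\otimes L$, independent of $t$, such that
$A_t:=D_t-R$ agrees with $B_t$ on invariant sections supported in $U_\delta$.
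\end{lemma}

\begin{proof}
On $U_\delta$, let $R_1s=D_ts-B_ts-\sum_ac(\theta_a)\,\xi_a.s$. This operator
is odd and commutes with $G$. By (\ref{clifford}) it is independent of $t$. It
has order zero, since the three subtracted terms $D_P$, $Q_t$ and
$\sum c(\theta_a)\xi_a$ account for the components of the symbol of $D$ along
the three summands of (\ref{split}).

On invariant sections $R_1=D_t-B_t$, and both $D_t$ and $B_t$ are symmetric. So
if $s$ is invariant with compact support, the invariant section $(R_1-R_1^*)s$
is orthogonal to all such sections, and hence vanishes. Take for $R$ the
product of $\frac12(R_1+R_1^*)$ with an invariant cutoff function equal to $1$
near $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $F_t=F_t^+\oplus F_t^-$ be the span of the invariant eigensections of
$A_t^2$ with eigenvalue at most $\lambda^2/4$. The operator $A_t$ is odd,
self-adjoint and elliptic, and differs from $D$ by an invariant term of order
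zero. Hence
\[
N(0)=\dim F_t^+-\dim F_t^-
\]
for all $t$. It is enough to show that $\dim F_t^\pm=\dim K^\pm$ for large $t$.
Fix an invariant cutoff function $\chi:M\to[0,1]$, supported in $U_\delta$ and
equal to $1$ on $U_{\delta/2}$. Below, $o(1)$ refers to $t\to\infty$ and is
uniform in the section considered.

For $\sigma\in K^\pm$, let $s=\chi\,\sigma\otimes\phi_t$. By Lemma \ref{model},
$A_ts=c(d\chi)\,\sigma\otimes\phi_t$. The $L^2$ norm of $\phi_t$ over
$\{|x|\ge\delta/2\}$ tends to zero, so
\[
\|s\|=(1-o(1))\|\sigma\|,\qquad \|A_ts\|=o(1)\|\sigma\| .
\]
On the other hand, an invariant section orthogonal to $F_t$ satisfies
$\|A_ts\|\ge\frac\lambda2\|s\|$. For large $t$, the orthogonal projection of $s$
to $F_t^\pm$ is therefore nonzero unless $\sigma=0$. This shows
$\dim K^\pm\le\dim F_t^\pm$.

Conversely, let $s\in F_t^\pm$. Then
$\|D_ts\|\le\|A_ts\|+\|Rs\|\le C\|s\|$, and Proposition \ref{estimate} gives
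$\big\||J|s\big\|\le Ct^{-1/4}\|s\|$. So the $L^2$ norm of $s$ over
$M\setminus U_{\delta/2}$ is $o(1)\|s\|$. Regard $\chi s$ as a section over
$P\times\G$. Since $B_t(\chi s)=\chi A_ts+c(d\chi)s$, we find
\[
\|\chi s\|=(1-o(1))\|s\|,\qquad
\|B_t(\chi s)\|\le\big(\tfrac\lambda2+o(1)\big)\|s\| .
\]
By Lemma \ref{gap}, for large $t$ the orthogonal projection of $\chi s$ to
$K^\pm\otimes\phi_t$ is nonzero unless $s=0$. This shows
$\dim F_t^\pm\le\dim K^\pm$, and completes the proof.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item If $P$ is empty, one takes $U_\delta=\emptyset$, $K=0$, $R=0$ and
$\lambda=1$. The last paragraph then says that $F_t=0$ for large $t$.
\item No large tensor power is needed because the only term in (\ref{e1}) that
could compete with $2\pi\big\||J|s\big\|^2$ at a critical point of $f$, namely
$\sum_a\|\iota_{\grad J_a}s\|^2$, has the same sign. This term is the
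contribution of the factors $J_a$ in $v=\sum J_aV_a$, and its sign comes from
the compatibility of $I$ with $\omega$ at the critical points.
\end{enumerate}

\end{document}
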